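\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof.}\ }%
  {\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\newcommand{\remark}{\medskip\noindent{\bf Remark.}\ }

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\pds}{\pi^{\delta_s}}
\newcommand{\Tp}{T_\zeta^+}
\newcommand{\tT}{\widetilde T}
\newcommand{\tX}{\widetilde X}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\tr}{\tilde r}

\begin{document}

\title{Total variation approximation for quasi-equilibrium
distributions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population that is bound to die out may still look stationary for a
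very long time. Barbour \& Pollett (2012) showed that this apparent
equilibrium is described by the stationary distribution of a process
that is revived whenever it is absorbed, and they bounded the error in
total variation. Their argument rests on a Stein equation and on a
coupling, both taken from an earlier paper. Here, we give a short,
self-contained proof of their two main theorems that uses neither. The
first theorem is reduced to a comparison of two occupation measures,
and the second to a telescoping sum of variances. The resulting bounds
are sharper than the original ones, and their constants are explicit.
\end{abstract}

{\it Running head:} Quasi-equilibrium distributions: a short proof

\section{Introduction}

Suppose that the size $X(t)$ of a population living in a habitat of
area~$A$ is a birth and death process with the Ricker rates
\begin{equation}\label{ricker}
  q_{i,i+1} \ =\ ibe^{-\alpha i/A},\qquad q_{i,i-1}\ =\ id,
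  \qquad i\ge1,
\end{equation}
where $b>d>0$ and $\alpha>0$. Extinction is certain. If $A$ is large,
however, the population typically first spends an enormously long time
near $A\alpha^{-1}\log(b/d)$, and it is the distribution of $X(t)$
during this period that is of interest.

The classical candidate for this distribution is the quasi-stationary
distribution of Yaglom (1947) and Darroch \& Seneta (1965). On an
infinite state space there may be none, or many (Seneta \& Vere-Jones,
1966); the model \eqref{ricker} has infinitely many (van Doorn, 1991).
An alternative, going back to Bartlett (1960) and Ewens (1963), is to
restart the process from a distribution~$\mu$ at each extinction, and to
use the stationary distribution $\pi^\mu$ of this `returned process'.
Barbour \& Pollett (2010) [BP1] justified the procedure when the mean
time to reach either a reference state~$s$ or extinction is bounded,
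uniformly in the initial state. In Barbour \& Pollett (2012) [BP2], they
dispensed with the uniformity. Their two main results state that
$\pi^\mu$ depends little on~$\mu$ (Theorem~2.3), and that it is close to
$\law(X(t))$ over a long range of times (Theorem~2.4).

The only proofs of these theorems that we know of are the original ones.
They begin with a time change, which suppresses the excursions outside a
suitable set, so that the estimates of [BP1] can be applied. The
estimate behind the first theorem comes from Stein's method, with a
theorem of Pitman (1974) ensuring that the solution of the Stein equation
is well defined. The estimate behind the second comes from coupling the
holding times in~$s$ of two copies of the process. It needs a bound for
translates of gamma distributions, an exponential tail for the return
time to~$s$, and a large deviation bound for sums of return times.

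In this paper, all of these steps are avoided. The first theorem follows
because a cycle of any returned process begins with an excursion of~$X$
from~$s$, and seldom contains anything else. For the second, we consider
the function $u_t(k)$, the probability that a returned process started
in~$k$ lies in a given set at time~$t$. Any change in $u_t(s)$ uses up
some of the stationary variance of~$u_t$, of which there is at most
$1/4$ to start with. On the other hand, if $u_t(s)$ hardly changes for
twice the maximal mean time to hit~$s$, then the oscillation of~$u_t$ is
nearly halved. Adding up these two observations gives the rate of
convergence.

The separate ingredients are classical. The cycle formula and Wald's
identity can be found in Asmussen (2003), and regenerative cycles are
used to control truncations of Markov chains by Infanger \& Glynn (2022)
and Glynn \& Zheng (2025), among others. Decay of variance is a standard
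tool, also without reversibility (Fill, 1991), as is contraction of
oscillations (Dobrushin, 1956). For general relations between mixing and
hitting times, see Oliveira (2012) and Peres \& Sousi (2015). The insight
that the holding times in the single state~$s$ supply enough randomness
is due to [BP1], and the truncated process that we use is that of [BP2,
Theorem~2.5]. Our contribution is the way in which variance and
oscillation are combined in Lemma~\ref{mixing}, together with the direct
route from there to the theorems.

Section~\ref{return} contains the proofs of Theorems \ref{main-TV}
and~\ref{longtime}, which imply the theorems of [BP2] with the same
numbers. No result from [BP1] or [BP2] is used in them. In
Section~\ref{bd}, we go back to the model \eqref{ricker}, to see what is
gained from the sharper bounds.

\section{The return approximation}\label{return}

Throughout, $X$ is a stable, conservative, non-explosive Markov jump
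process on $C\cup\{0\}$, where $C$ is a countable transient class and
$0$ is absorbing. The total jump rate from~$k$ is denoted by~$q_k$, and
$\pr_k$, $\E_k$ and $\law_k$ refer to the initial state~$k$. For a
probability distribution~$\mu$ on~$C$, the returned process $X^\mu$ is
obtained by redirecting every jump to~$0$ to a state drawn independently
from~$\mu$. We write $\pi^\mu$ for its stationary distribution, and
$\delta_s$ for the point mass at~$s$.

Fix $s\in C$, let $\tau$ be the time of the first jump of~$X$ that lands
in $\{s,0\}$, and set
\[
  p_k := \pr_k[X(\tau)=s],\qquad T_k := \E_k\tau,\qquad
  T_{sk} := \E_s\int_0^\tau I[X(t)=k]\,dt,
\]
so that $T_s=\sum_{k\in C}T_{sk}$. The hypothesis of [BP2] is the
following.

\medskip\noindent{\bf Condition B.}\ {\sl
{\rm (i)} $p:=\inf_{k\in C}p_k>0$;\quad
{\rm (ii)} $T_k<\infty$ for all $k\in C$.}

\medskip
We need two lemmas. The first records the usual cycle formula, and the
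effect of lengthening a cycle.

\begin{lemma}\label{cycle}
{\rm (i)} Let $Y$ be a non-explosive Markov jump process started in~$s$,
and let $\xi>0$ be a stopping time with $Y(\xi)=s$ and $\E\xi<\infty$.
If $\nu(k):=\E\int_0^\xi I[Y(t)=k]\,dt$, then $\nu/\E\xi$ is a
stationary distribution for~$Y$.

\smallskip\noindent
{\rm (ii)} If $\nu\le\nu'$ are measures with total masses
$0<m\le m'<\infty$, then, for any probability distribution~$\lambda$,
\[
  \dtv(\lambda,\nu'/m') \ \le\ \frac{m'-m}{m'}
       + \frac m{m'}\,\dtv(\lambda,\nu/m).
\]
\end{lemma}

\begin{proof}
By the Markov property, running $Y$ for time~$h$ transforms $\nu$ into
the mean occupation measure of the interval $[h,\xi+h]$. This is $\nu$
again, because the intervals $[0,h]$ and $[\xi,\xi+h]$ have the same mean
occupation measure. For~(ii), note that $\nu'/m'$ is a mixture of
$\nu/m$, with weight $m/m'$, and of another probability distribution.
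\end{proof}

The stopping time~$\xi$ may depend on the record of redirected jumps, as
well as on the path of~$Y$. Each process to which we apply the lemma
reaches~$s$ from every state, and so has only one stationary
distribution. In particular, taking $Y=X^{\delta_s}$ and $\xi=\tau$, we
have
\begin{equation}\label{pds}
   \pds(k)\ =\ T_{sk}/T_s,\qquad k\in C.
\end{equation}

The second lemma takes the place of the coupling in [BP1].

\begin{lemma}\label{mixing}
Let $Y$ be a non-explosive Markov jump process on a countable set, with
stationary distribution~$\pi$, and let $\sigma:=\inf\{t\ge0\colon
Y(t)=s\}$. Suppose that $\pi(s)>0$, that the jump rate from~$s$ is at
most~$q$, and that $\E_k\sigma\le H$ for all~$k$, where $qH\ge1$. Then,
for all states $k,l$ and all $t>0$,
\[
   \dtv\bigl(\law_k(Y(t)),\law_l(Y(t))\bigr)
   \ \le\ 3H\sqrt{\frac{q}{\pi(s)t}}\,,
\]
and the same bound holds for $\dtv(\law_k(Y(t)),\pi)$.
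\end{lemma}

\begin{proof}
Fix a set~$F$ of states, and define
\[
  u_t(k):=\pr_k[Y(t)\in F],\qquad w(t):=\sup u_t-\inf u_t,
  \qquad V(t):=\var_\pi(u_t).
\]
Since $u_{t+h}(k)=\E_k u_t(Y(h))$, the intervals $[\inf u_t,\sup u_t]$
shrink as $t$ increases, and they all contain $\pi(F)$. It is therefore
enough to bound $w(t)$. Let $g_-(t)$ and $g_+(t)$ be the infimum and the
supremum of $u_v(s)$ over $t\le v\le t+2H$.

First, start $Y$ in equilibrium, and decompose the variance of
$u_t(Y(h))$ by conditioning on $Y(0)$. This gives
\[
  V(t)-V(t+h)\ =\ \sum_k\pi(k)\,
     \E_k\bigl\{u_t(Y(h))-u_{t+h}(k)\bigr\}^2 .
\]
Thus $V$ is non-increasing. Keeping only the contribution from
$Y(0)=Y(h)=s$, we also have
\begin{equation}\label{step}
  \{u_t(s)-u_{t+h}(s)\}^2\ \le\ \frac e{\pi(s)}\,\{V(t)-V(t+h)\},
  \qquad 0\le h\le 1/q,
\end{equation}
because $\pr_s[Y(h)=s]\ge e^{-qh}$. Any subinterval of $[t,t+2H]$ can be
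cut into $\lceil 2qH\rceil\le3qH$ pieces of length at most $1/q$.
Applying \eqref{step} to each piece, and then the Cauchy--Schwarz
inequality, we obtain
\begin{equation}\label{variance}
  \{g_+(t)-g_-(t)\}^2\ \le\ K\{V(t)-V(t+2H)\},
  \qquad K:=3eqH/\pi(s).
\end{equation}

Next, by the strong Markov property,
\[
  u_{t+2H}(k)\ =\ \E_k\bigl\{u_{t+2H-\sigma}(s)\,I[\sigma\le2H]
      + u_t(Y(2H))\,I[\sigma>2H]\bigr\}.
\]
Here $\pr_k[\sigma\le2H]\ge\frac12$, by Markov's inequality, and
$[g_-(t),g_+(t)]\subset[\inf u_t,\sup u_t]$. Hence $u_{t+2H}(k)$ lies
between $\frac12\{g_-(t)+\inf u_t\}$ and $\frac12\{g_+(t)+\sup u_t\}$
for every~$k$, so that
\begin{equation}\label{halving}
   w(t+2H)\ \le\ \tfrac12w(t)+\tfrac12\{g_+(t)-g_-(t)\}.
\end{equation}

Now write $w_j:=w(2jH)$ and $V_j:=V(2jH)$. Squaring \eqref{halving}, and
using convexity and \eqref{variance}, gives
$2w_{j+1}^2\le w_j^2+K(V_j-V_{j+1})$, that is,
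\[
   w_{j+1}^2\ \le\ (w_j^2+KV_j)-(w_{j+1}^2+KV_{j+1}).
\]
The right hand side telescopes. Since $w$ is non-increasing, $w_0\le1$
and $V_0\le1/4$, it follows that
\[
   (n+1)w_n^2\ \le\ \sum_{j=0}^n w_j^2\ \le\ 2+\frac K4
   \ \le\ \frac{9qH}{2\pi(s)},
\]
the last step because $qH/\pi(s)\ge1$ and $2+3e/4<9/2$. Taking
$n=\lfloor t/(2H)\rfloor$ yields $w(t)^2\le 9qH^2/(\pi(s)t)$.
\end{proof}

We can now compare the equilibria of the different returned processes.
Write $\mu(T):=\sum_{k\in C}\mu(k)T_k$, and let $\mathcal M_M$ be the
set of probability distributions $\mu$ on~$C$ with $\mu(T)\le MT_s$.

\begin{theorem}\label{main-TV}
Under Condition~B, for every $M>0$ and $\mu\in\mathcal M_M$,
\[
   \dtv(\pi^\mu,\pds)\ \le\ (1-p_s)M/p .
\]
\end{theorem}

\begin{proof}
Call a path of~$X$ up to time~$\tau$ a run. Started in~$s$, the process
$X^\mu$ makes a run from~$s$. If this ends in~$0$, it goes on to make
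independent runs with initial distribution~$\mu$, until one of them ends
in~$s$. Let $\xi$ be the total time taken. The $j$th additional run is
needed with probability at most $(1-p_s)(1-p)^{j-1}$, independently of
its own length, which has mean $\mu(T)$. Hence
\[
   \E\xi-T_s\ \le\ (1-p_s)\mu(T)/p\ \le\ (1-p_s)MT_s/p .
\]
The mean occupation measure $\nu'$ of $[0,\xi)$ dominates that of the
first run, which is $\nu=(T_{sk},\,k\in C)$. By Lemma~\ref{cycle}(i) and
\eqref{pds}, these measures normalize to $\pi^\mu$ and $\pds$. Apply
Lemma~\ref{cycle}(ii) with $\lambda=\pds$, noting that $\E\xi\ge T_s$.
\end{proof}

To describe $\law(X(t))$, we follow [BP2] in discarding states that are
rarely visited. Given $\zeta>0$, let $C_\zeta\subset C$ be any set
containing~$s$ such that
\begin{equation}\label{CK}
  \sum_{k\in C\setminus C_\zeta}T_{sk}\ \le\ \zeta(1-p_s)T_s
  \qquad\mbox{and}\qquad \Tp:=\sup_{k\in C_\zeta}T_k<\infty .
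\end{equation}
A large enough finite set will do, since $T_s<\infty$ and, by
transience, $p_s<1$. In [BP2], $C_\zeta$ is chosen to minimize $\Tp$.
Let $r_\zeta$ be the probability that $X$, started in~$s$, returns to~$s$
without leaving~$C_\zeta$, where absorption counts as leaving. Then
$r_\zeta\le p_s$ and $T_s\le\Tp$.

\remark
For $M\ge1$, the bound in Theorem~2.3 of [BP2] is
\[
   2(1-p_s)\Bigl(\frac{\Tp}{pT_s}+\zeta+\frac Mp\Bigr).
\]
Theorem~\ref{main-TV} shows that the first two terms and the factor~$2$
can be omitted.

\begin{theorem}\label{longtime}
Under Condition~B, for all $t>0$,
\begin{equation}\label{new-bound}
  \dtv(\law_s(X(t)),\pds)\ \le\ \zeta(1-p_s)
    +(1-r_\zeta)\frac{t+2\Tp}{T_s}+3q_s\Tp\sqrt{\frac{T_s}t}\,.
\end{equation}
In particular, with $B_\zeta:=\Tp q_s/p$, we have, for all $t\ge2\Tp$,
\begin{equation}\label{old-form}
  \dtv(\law_s(X(t)),\pds)\ \le\
   (1-r_\zeta)\Bigl(\frac{2t}{T_s}+\zeta\Bigr)
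    +3B_\zeta\sqrt{\frac{\Tp}{pt}}\,.
\end{equation}
\end{theorem}

\remark
Theorem~2.4 of [BP2] assumes that $(1-p_s)(\zeta+1/p)\le1/2$ and that
$t\ge16\Tp/p$, and bounds the same distance by
\[
  (1-r_\zeta)\Bigl(\frac{2t}{T_s}+\zeta+\frac1p\Bigr)
    +DB_\zeta\sqrt{\frac{\Tp}{pt}}+(2/e)^{pt/(16\Tp)},
\]
for a universal constant~$D$. It thus follows from \eqref{old-form},
with $D=3$.

\medskip
\begin{proof}
Let $C'\subset C$ contain~$s$, and let $\tX$ be the process on~$C'$
obtained from~$X$ by redirecting to~$s$ every jump that leaves~$C'$. Let
$\ttau\le\tau$ be the time of the first jump of~$X$ that lands in~$s$ or
outside~$C'$, and set
\begin{equation}\label{tilde}
  \tT:=\E_s\ttau,\qquad H:=\sup_{k\in C'}\E_k\ttau,\qquad
  \tr:=\pr_s[X(\ttau)=s];
\end{equation}
we suppose that $H<\infty$. Started in~$s$, the process $\tX$ consists
of independent cycles, each a copy of the path of~$X$ up to~$\ttau$. By
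Lemma~\ref{cycle}(i), its stationary distribution is
$\tpi=\tilde\nu/\tT$, where
$\tilde\nu(k):=\E_s\int_0^{\ttau}I[X(v)=k]\,dv$. Since
$\tilde\nu(s)=1/q_s$, we have $\tpi(s)=1/(q_s\tT)$ and
$q_sH\ge q_s\tT\ge1$. Lemma~\ref{mixing} therefore gives
\begin{equation}\label{mixed}
   \dtv(\law_s(\tX(t)),\tpi)\ \le\ 3q_sH\sqrt{\tT/t}\,.
\end{equation}

Let $N$ be the number of cycles begun in $[0,t]$. By the Markov property
at time~$t$, the last of them ends at a time with mean at most $t+H$.
The event $\{N\ge j\}$ is independent of the $j$th cycle, so Wald's
identity shows both that $\tT\,\E N\le t+H$, and that the mean number of
these cycles that end by leaving~$C'$ is $(1-\tr)\E N$. If none of them
does so, then $\tX(t)=X(t)$. Hence, from \eqref{mixed},
\begin{equation}\label{truncated}
   \dtv(\law_s(X(t)),\tpi)\ \le\ (1-\tr)\frac{t+H}{\tT}
       +3q_sH\sqrt{\frac{\tT}t}\,.
\end{equation}

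Now take $C'=C_\zeta$, so that $\tr=r_\zeta$, $H\le\Tp$ and
$\tT\le T_s$. Let $\theta\in[\ttau,\tau]$ be the first time from $\ttau$
onwards at which $X$ is in $C_\zeta\cup\{0\}$. The interval
$[\ttau,\theta)$ is spent in $C\setminus C_\zeta$, so its mean length is
at most $\zeta(1-p_s)T_s$, by \eqref{CK}. The interval $[\theta,\tau)$
is empty unless $X(\ttau)\ne s$ and $X(\theta)\in C_\zeta\setminus\{s\}$,
so its mean length is at most $(1-r_\zeta)\Tp$, by the strong Markov
property. Thus
\begin{equation}\label{gap}
   T_s-\tT\ \le\ \zeta(1-p_s)T_s+(1-r_\zeta)\Tp .
\end{equation}
Since $\tilde\nu(k)\le T_{sk}$ for all~$k$, Lemma~\ref{cycle}(ii) and
\eqref{pds} give
\[
  \dtv(\law_s(X(t)),\pds)\ \le\ \frac{T_s-\tT}{T_s}
     +\frac{\tT}{T_s}\,\dtv(\law_s(X(t)),\tpi),
\]
and substituting \eqref{truncated} and \eqref{gap} proves
\eqref{new-bound}. For \eqref{old-form}, use $1-p_s\le1-r_\zeta$,
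$T_s\le\Tp$ and $p\le1$.
\end{proof}

\remark
Condition~B(i) was not needed for \eqref{new-bound}. Furthermore, the
distance $\sup_{k,l}\dtv(\law_k(\tX(t)),\law_l(\tX(t)))$ is
non-increasing and submultiplicative in~$t$ (see, for example, Levin \&
Peres, 2017, Section~4.4). By Lemma~\ref{mixing}, it is at most $1/2$ at
time $t_0:=36(q_s\Tp)^2T_s$ when $C'=C_\zeta$. The last term in
\eqref{new-bound} can therefore be replaced by
$2^{-\lfloor t/t_0\rfloor}$.

\medskip
The bound \eqref{truncated} holds for a general set~$C'$, and so also
yields the companion result, Theorem~2.5 of [BP2], in which the
approximating distribution is that of the truncated process. In the
notation \eqref{tilde}, a jump from~$s$ straight out of~$C'$ counts as a
completed cycle.

\begin{theorem}\label{longtime-2}
If $s\in C'\subset C$ and $H<\infty$, then, for all $t\ge H$,
\[
   \dtv(\law_s(X(t)),\tpi)\ \le\ (1-\tr)\frac t{\tT}
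        +4q_sH\sqrt{\frac Ht}\,.
\]
\end{theorem}

\begin{proof}
We may assume that $(1-\tr)t/\tT\le1$. Then
$(1-\tr)H/\tT\le H/t\le q_sH\sqrt{H/t}$, and the result follows from
\eqref{truncated}, because $\tT\le H$.
\end{proof}

\section{Birth and death processes}\label{bd}

As an illustration, consider the model \eqref{ricker} as $A\to\infty$,
with $s:=\lfloor A\alpha^{-1}\log(b/d)\rfloor$ and
$C_\zeta:=\{1,\dots,2s+2\}$. The quantities in our bounds are estimated
in Section~3 of [BP2]: $\zeta$ and $1/p$ are bounded, and
\begin{gather*}
  q_s=O(A),\qquad T_s=O(A^{-1/2}),\qquad \Tp=O(\log A),\\
  1-p_s\ \le\ 1-r_\zeta\ =\ O\bigl((b/d)^{-s/2}\bigr).
\end{gather*}
Using also $1/T_s\le q_s$, Theorem~\ref{longtime} gives
\[
  \dtv(\law_s(X(t)),\pds)\ =\
   O\Bigl(A(t+\log A)(b/d)^{-s/2}+\frac{A^{3/4}\log A}{\sqrt t}\Bigr).
\]
The approximation thus sets in as soon as $t\gg A^{3/2}(\log A)^2$,
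compared with $t\gg A^2(\log A)^3$ in [BP2], and it lasts for a time
that is exponentially long in~$A$. The gain comes from having $T_s$ in
place of $\Tp$ under the square root in \eqref{new-bound}. By the remark
following the proof of Theorem~\ref{longtime}, the error is already
exponentially small in~$A$ at times of order $A^{5/2}(\log A)^2$.

The application to Markov population processes in several dimensions, in
Section~4 of [BP2], depends on the general theory only through their
Theorem~2.5, and Theorem~\ref{longtime-2} can be used there instead.

\end{document}
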